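# An elementary proof that the trapdoor channel with delayed feedback has capacity log₂(3/2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huleihel, Sabag, Permuter and Kostina proved that the trapdoor channel with feedback delayed by two time instances has capacity $\log_2(3/2)$. We give a short proof that uses only counting and Chebyshev's inequality. For achievability, the sender treats the message as an integer and multiplies it by about $2/3$ per channel use, following four rules that the receiver can undo. For the converse, we observe that the output changes colour about as often as the channel tosses a coin. The proof also gives a strong converse and an $O(\sqrt n)$ error term.

## 1. The theorem and its background

Logarithms are to base 2. We write $\bar a=1-a$ and $Y^t=(Y_1,\dots,Y_t)$, which is empty for $t\le0$.

Blackwell's trapdoor channel is a box that initially holds one ball, of colour $S_0\in\{0,1\}$. At time $t$ the sender inserts a ball $X_t\in\{0,1\}$. One of the two balls, chosen uniformly at random, leaves as the output $Y_t$. The other stays as the state $S_t$.

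A code of length $n$ with *feedback delayed by two* consists of encoders $X_t=f_t(m,Y^{t-2})$, for messages $m\in\{1,\dots,M\}$, and a decoder that sees $Y^n$. Let $M^*(n,\varepsilon)$ be the largest $M$ for which some code has average error probability at most $\varepsilon$. The capacity is

$$
C_2^{\mathrm{fb}}=\inf_{0<\varepsilon<1}\ \liminf_{n\to\infty}\frac1n\log M^*(n,\varepsilon).
$$

**Theorem.** *For every fixed $0<\varepsilon<1$,*

$$
\log M^*(n,\varepsilon)=n\log\tfrac32+O_\varepsilon(\sqrt n).
$$

*In particular, $C_2^{\mathrm{fb}}=\log(3/2)$. This holds whether or not the terminals know $S_0$.*

### Previous work

With instantaneous feedback, the capacity is $\log\frac{1+\sqrt5}{2}$, by Permuter, Cuff, Van Roy and Weissman [3]. Without feedback it is open, and the upper bound $\log(3/2)$ was proved in [4].

The equality $C_2^{\mathrm{fb}}=\log(3/2)$, with $S_0$ known, is the main capacity theorem of Huleihel, Sabag, Permuter and Kostina [1, Theorem 8]. It first appeared in the conference version [2]. I know of no other proof; see [5] for a recent account of the literature.

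The proof in [1] passes to a four-state channel with instantaneous feedback. It then applies two general bounds, which rest on the directed-information formula for feedback capacity.

- The lower bound uses the $Q$-graph theorem of Sabag, Permuter and Pfister [6]. It needs a table of 16 input probabilities, the stationary law of a 16-state Markov chain, and a system of 32 "BCJR-invariance" equations. A code is then obtained by posterior matching [7].
- The upper bound uses a duality theorem and the theory of average-reward Markov decision processes. It needs a solution of an eight-state Bellman equation, found by value iteration.

### What is new

The new contribution is the proof, which uses none of these tools. It also needs no entropy, random coding or posterior distributions. The lower bound comes from an explicit deterministic code with one integer counter (Section 3). The upper bound comes from one counting inequality (Section 4). The strong converse and the $O(\sqrt n)$ term, which are not stated in [1], need no extra work.

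Several ideas are borrowed. The proportions $1/3:2/3$ in the code come from the input distribution in [1]. The weight $2^{-R}$ in the converse is the test distribution of [1] up to normalization, and inequality (3) is a pathwise counterpart of the Bellman equation there. Reading and storing choices in the residues of an integer comes from Duda's asymmetric numeral systems [8] and their use in bits-back coding [9]. Backward decoding was used for instantaneous feedback in [3], and error-free repetition coding for this channel appears in [10]. The last step of the converse is a standard argument going back to Wolfowitz [11].

The paper [1] also contains a general reduction of delayed to instantaneous feedback. We do not need it, but give a direct proof in the appendix. Its bounds for two other channels are separate results and are not treated here.

## 2. Preliminaries

Until Section 5 we assume that $S_0$ is known, and by symmetry that $S_0=0$. We set $Y_0=0$.

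Let $B_t$ be the unordered pair of balls $S_{t-1},X_t$. This box is either *pure* ($00$ or $11$) or *mixed* ($01$). When choosing $X_{t+1}$, the sender knows $Y^{t-1}$ and its own earlier inputs. It therefore knows $B_t$, but it has not seen $Y_t$. So, after the first input, communication proceeds in rounds:

> **Round $t$.** The sender sees the box $B_t$ and commits to a ball $X_{t+1}$. Then a random ball $Y_t$ is drawn from the box and replaced by $X_{t+1}$.

If $B_t$ is pure, then $Y_t$ is forced. If $B_t$ is mixed, then $Y_t$ is a fair coin toss, and $B_{t+1}$ is mixed exactly when $Y_t=X_{t+1}$. Since the sender commits before the toss, the following holds for every code and every fixed message.

> **(F)** Given $Y^{t-1}$, a mixed box $B_t$ is followed by a pure box with probability exactly $1/2$.

We use Chebyshev's inequality in the following form. Suppose that $\xi_t$ is a function of $Y^t$, with $|\xi_t|\le1$ and $\mathbb E[\xi_t\mid Y^{t-1}]=0$. The $\xi_t$ are then orthogonal, so $W_n=\xi_1+\dots+\xi_n$ has $\mathbb E W_n^2\le n$. Hence

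$$
\Pr(W_n\ge\Delta)\le n/\Delta^2\qquad(\Delta>0).\tag{1}
$$

## 3. The code

**Proposition 1.** *Let $n\ge1$, $\Delta>0$ and $1\le M\le 2^{-\Delta}(3/2)^{n-1}$. There is a code with $M$ messages and length $n+1+3\lceil\log(3n+1)\rceil$ whose error probability is at most $n/\Delta^2$ for every message.*

**Proof.** The sender keeps an integer counter $k$, initially equal to the message $m$, and sends $X_1=0$. While $k\ge1$, it makes the applicable move below. Here $y$ is the output just before the move, so $y=Y_{t-1}$ for a move that starts in round $t$. The sender knows this output.

| Move | Box | Counter | Insert | New counter $k'$ |
|---|---|---|---|---|
| I | $aa$ | $3\nmid k$ | $a$ | $\lfloor 2k/3\rfloor$ |
| II | $aa$ | $3\mid k$ | $a$, then $\bar a$ | $\lfloor 4k/9\rfloor$ |
| III | mixed | $3\nmid k$ | $\bar y$ | $\lfloor 2k/3\rfloor$ |
| IV | mixed | $3\mid k$ | $y$ | $k/3$ if the new box is pure; $4k/3-1$ if it is mixed |

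Move II takes two rounds and the others take one. Let $\tau\le\infty$ be the round at whose end the counter reaches $0$. After that the sender inserts zeros.

**Step 1: every move can be undone.** Each counter update is injective on the integers to which it applies. This is clear for the two updates in move IV. Moves I and III send

$$
3i+1\mapsto 2i,\qquad 3i+2\mapsto 2i+1,
$$

and move II sends

$$
9i+3r\mapsto 4i+r\qquad(r=0,1,2).
$$

In particular, move II never produces $k'\equiv3\pmod 4$, whereas the update $4k/3-1$ always does.

Let $u,v$ be the last two outputs at the end of a move, with $v$ the later one. Move I leaves the box $vv$. Move II has $u=v$ and leaves a mixed box. In moves III and IV we have $y=u$, and the ball that stays is $\bar v$. So the new box is $\bar v\bar u$ after move III and $\bar vu$ after move IV. The possible outcomes are therefore:

| New box | Outputs and new counter | Move |
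|---|---|---|
| $vv$ | any | I |
| $\bar v\bar v$ | $u=v$ | III |
| $\bar v\bar v$ | $u\ne v$ | IV |
| mixed | $u\ne v$ | III |
| mixed | $u=v$ and $k'\equiv3\pmod4$ | IV |
| mixed | $u=v$ and $k'\not\equiv3\pmod4$ | II |

These cases are mutually exclusive. Thus the outputs, the new box and the new counter identify the move. They then give its duration, the old counter, and the old box ($vv$ for I and II, mixed for III and IV).

A receiver who knows $\tau$ and the final box $B_{\tau+1}$ can therefore start from counter $0$, undo the moves back to round 1, and recover $m$.

**Step 2: the counter reaches zero in time.** Moves I, II and III multiply the counter by at most $2/3$ per round. Move IV multiplies it by at most $\frac23\cdot2^{-1}$ if the new box is pure, and by at most $\frac23\cdot2$ if it is mixed.

Put $\xi_t=-1$ and $\xi_t=+1$, respectively, in these two cases, and $\xi_t=0$ in every other round. By (F), inequality (1) applies. Initially (with $t=0$ and $W_0=0$), and after any move that ends in round $t$, we have

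$$
k\le M\,(2/3)^t\,2^{W_t}.\tag{2}
$$

Suppose $\tau>n$. If a move ends in round $n$, take $t=n$. Otherwise round $n$ is the first half of move II, and we take $t=n-1$. In both cases $k\ge1$ and $W_t=W_n$, so (2) gives

$$
1\le M(2/3)^{n-1}2^{W_n}\le 2^{W_n-\Delta}.
$$

Hence $\Pr(\tau>n)\le\Pr(W_n\ge\Delta)\le n/\Delta^2$.

**Step 3: tell the receiver where to start.** Stop the procedure after round $n$, having used the inputs $X_1,\dots,X_{n+1}$. When choosing $X_{n+2}$, the sender knows $Y^n$. It reports $(\tau,B_{\tau+1})$ if $\tau\le n$, and "failure" otherwise. There are at most $3n+1$ possible reports, so $\lceil\log(3n+1)\rceil$ bits suffice.

Each bit is sent three times in a row. The three corresponding outputs come from these three balls and one older ball, so their majority is always correct. The receiver thus reads the report without error. By Step 1, it recovers $m$ whenever $\tau\le n$. ∎

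**Example.** Here is one run for $m=32$, with moves above the arrows and outputs below:

$$
32\xrightarrow[0]{\mathrm{I}}21\xrightarrow[00]{\mathrm{II}}9\xrightarrow[0]{\mathrm{IV}}11\xrightarrow[1]{\mathrm{III}}7\xrightarrow[1]{\mathrm{III}}4\xrightarrow[0]{\mathrm{I}}2\xrightarrow[0]{\mathrm{I}}1\xrightarrow[0]{\mathrm{I}}0 .
$$

Given the outputs, $\tau=9$ and the final box $00$, the second table retraces this run from right to left.

## 4. The converse

**Proposition 2.** *Every code of length $n$ with $M$ messages and average error probability at most $\varepsilon$ satisfies*

$$
M\left(1-\varepsilon-\frac n{\Delta^2}\right)\le 2^{1+\Delta}\left(\frac32\right)^n\qquad\text{for all }\Delta>0.
$$

**Proof.** Fix a message $m$, write $P_m$ for the resulting output law, and set $X_{n+1}=0$. Let $K$ be the number of rounds $t\le n$ with a mixed box. Each such round is a fair toss and every other output is forced. So the observed word has probability

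$$
P_m(Y^n)=2^{-K}.
$$

Let $R=R(Y^n)$ be the number of *changes*, that is, of rounds $1\le t\le n$ with $Y_t\ne Y_{t-1}$. Two consecutive pure boxes share a ball, so they give the same output. Hence every change after round 1 occurs either at a mixed box or at a pure box that directly follows a mixed one. Therefore

$$
R\le 1+\sum_{\substack{t\le n\\ B_t\text{ mixed}}}\Big(\mathbf 1[Y_t\ne Y_{t-1}]+\mathbf 1[B_{t+1}\text{ is pure}]\Big).\tag{3}
$$

For mixed $B_t$, each indicator has conditional mean $1/2$ given $Y^{t-1}$: the first because $Y_t$ is a fair toss, the second by (F). Let $\xi_t$ be the sum of the two indicators minus $1$ when $B_t$ is mixed, and $0$ otherwise. Then (1) applies, and (3) reads

$$
R\le1+K+W_n.
$$

So, outside an event of probability at most $n/\Delta^2$,

$$
P_m(Y^n)\le 2^{1+\Delta}\,2^{-R(Y^n)}.
$$

Let $\mathcal D_m$ be the set of words decoded as $m$. It follows that

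$$
P_m(\mathcal D_m)\le \frac n{\Delta^2}+2^{1+\Delta}\sum_{y^n\in\mathcal D_m}2^{-R(y^n)}.
$$

The sets $\mathcal D_m$ are disjoint. Also, a binary word is determined by its set of changes, so

$$
\sum_{y^n\in\{0,1\}^n}2^{-R(y^n)}=\left(1+\tfrac12\right)^n.
$$

Summing over $m$ gives $M(1-\varepsilon)\le Mn/\Delta^2+2^{1+\Delta}(3/2)^n$. ∎

## 5. Proof of the theorem

Proposition 2 with $\Delta=\sqrt{2n/(1-\varepsilon)}$ gives

$$
\log M^*(n,\varepsilon)\le n\log\tfrac32+\sqrt{\frac{2n}{1-\varepsilon}}+\log\frac4{1-\varepsilon}.
$$

For a large length $N$, apply Proposition 1 with $n=N-1-3\lceil\log(3N+1)\rceil$ and $\Delta=\sqrt{n/\varepsilon}$, and pad the code to length $N$. This gives

$$
\log M^*(N,\varepsilon)\ge N\log\tfrac32-\sqrt{N/\varepsilon}-O(\log N).
$$

Finally, suppose $S_0$ is unknown, so that one code must have error probability at most $\varepsilon$ from both initial states. The upper bound still applies. For the lower bound, first send $L=\lceil\log(2/\varepsilon)\rceil$ zeros. The stored ball is then $0$, except with probability at most $2^{-L}\le\varepsilon/2$. Follow this with a code for initial state $0$ that has error probability at most $\varepsilon/2$. ∎

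## Appendix: the general reduction

Theorem 7 of [1] says that the capacity of a finite-state channel $P(y,s'\mid x,s)$ with feedback delay $d$ equals the instantaneous-feedback capacity of a transformed channel. That channel has the same input, and its state and output are

$$
\tilde S_t=(S_{t-d+1},X_{t-d+2},\dots,X_t),\qquad \tilde Y_t=Y_{t-d+1}.
$$

The theorem also says that the transformation preserves unifilarity, the property that $s'$ is a function of $(s,x,y)$. Both claims can be checked without a capacity formula.

The transformed channel is the original one with a shift register of length $d-1$ placed before its input. In state $(s,x_1,\dots,x_{d-1})$, on input $x_d$, it draws $(y,s')$ from $P(\cdot\mid x_1,s)$, outputs $y$, and moves to $(s',x_2,\dots,x_d)$. This is a finite-state channel, and it is unifilar if $P$ is.

We start it by letting the first $d-1$ inputs fill the register, with no output. The outputs before time $t$ are then exactly $Y^{t-d}$. So its instantaneous-feedback encoders are exactly the delay-$d$ encoders of the original channel. After $n+d-1$ uses its receiver holds $Y^n$, which the last $d-1$ inputs do not affect. A code for either channel therefore gives a code for the other, with the same messages and error probability and with length changed by $d-1$. The capacities are equal. ∎
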